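\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\pa}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Langlands duality inequalities for skew-symmetrizable cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the theta functions of a skew-symmetrizable cluster algebra dominate those of its Langlands dual, coefficient by coefficient, once the variables of the dual are replaced by suitable powers. The same holds for cluster variables and structure constants, and for any two exchange matrices with the same diagram. It follows that the support of the scattering diagram and the Newton polytopes of the theta functions depend, up to rescaling, only on the diagram. We also prove, for all symmetrizers and in every rank, that a quantum cluster variable with symmetrizer $d$ is Laurent positive modulo $q^d-1$. The full quantum positivity conjecture remains open.
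\end{abstract}

{\small\textbf{Keywords.} cluster algebras; Langlands dual; theta functions; quantum dilogarithm; quantum Frobenius map

\textbf{2020 MSC:} 13F60, 17B37}

\tableofcontents

\section{Introduction}
In this paper, we compare the theta basis of a cluster algebra with that of its Langlands dual, for an arbitrary skew-symmetrizable exchange matrix. For Lie algebras such a comparison is known. Frenkel and Hernandez \cite{FH} showed that the irreducible characters of ${}^L\mathfrak g$ are contained in those of $\mathfrak g$ (see also \cite{Mc}), and Kumar and Stembridge \cite{KuS} proved the corresponding inequalities between tensor product multiplicities. We establish the analogues of both statements for all skew-symmetrizable cluster algebras.

The Langlands dual of a cluster algebra was introduced by Fock and Goncharov \cite{FG}. Let $B=(b_{ij})$ be an $n\times n$ integer matrix, and let $D=\diag(d_i)$ be a matrix of positive integers such that $DB$ is skew-symmetric. The dual exchange matrix is $-B^T$. We call a diagonal matrix $E=\diag(e_i)$ of positive integers an \emph{isogeny} from $B$ to $B'$ if
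\begin{equation}
B'=E^{-1}BE
\end{equation}
has integer entries. In this case $DE^2$ is a symmetrizer of $B'$. If $\ell$ is a common multiple of the $d_i$, then $E=\ell D^{-1}$ is an isogeny from $B$ to $-B^T$.

Let $F^B_{j;t}$ be the $F$-polynomial \cite{FZ} of the $j$-th cluster variable obtained after a sequence of mutations $t$. We write $F\le G$ if $G-F$ has nonnegative coefficients. Our first result is the following.

\begin{Thm}[Langlands duality for cluster variables]\label{ThmF}
For every isogeny $E$ from $B$ to $B'$, and all $j$ and $t$,
\begin{equation}\label{Fineq}
F^{B'}_{j;t}(y_1^{e_1},\dots,y_n^{e_n})\ \le\ F^B_{j;t}(y_1,\dots,y_n)^{e_j}.
\end{equation}
In particular this holds for $B'=-B^T$ and $e_i=\ell/d_i$.
\end{Thm}

For example, take $b_{12}=2$, $b_{21}=-1$ and $E=\diag(2,1)$, and mutate at $2$ and then at $1$. Then \eqref{Fineq} reads $1+y_1^2(1+y_2)^2\le(1+y_1+y_1y_2)^2$.

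We have not seen \eqref{Fineq} stated before. For the Langlands dual, however, it is predicted by the positivity conjecture for the quantum cluster algebras of \cite{BZ}. Indeed, up to signs the two sides are the values of one quantum cluster monomial at a root of unity and at $q=1$ (Section \ref{sec:quantum}). Davison \cite{Da} proved that conjecture for skew-symmetric $B$, where $-B^T=B$. Tang \cite{Ta1} recently obtained it in rank three, relying on an announced result for mutation-acyclic matrices. In general it is open.

Theorem \ref{ThmF} is a special case of a result on the theta functions of Gross, Hacking, Keel and Kontsevich \cite{GHKK}. Let $c^B(g,Q;\gamma)$ be their Laurent coefficients at a base point $Q$, and let $a^B(g,h;\gamma)$ be their structure constants (see Section \ref{sec:theta}).

\begin{Thm}\label{ThmTheta}
Let $E$ be an isogeny from $B$ to $B'$. For all $g,h\in\Z^n$, all $\gamma\in\N^n$ and all generic $Q$,
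\begin{align}
c^{B'}(g,Q;\gamma)&\le c^B(Eg,EQ;E\gamma),\label{cineq}\\
a^{B'}(g,h;\gamma)&\le a^B(Eg,Eh;E\gamma).\label{aineq}
\end{align}
\end{Thm}

Here quantum positivity is not available even as a conjecture. It holds in the skew-symmetric case \cite{DM}, but in general it fails already in rank two \cite{LLRZ,Na2}. The closest earlier result that we know is the positivity of generalized cluster scattering diagrams, due to Burcroff, Lee and Mou \cite{BLM}. It applies to our problem when each $e_i$ divides the whole $i$-th row of $B$, since one can then delete the middle terms of $(1+y_i)^{e_i}$. This hypothesis already fails for the Langlands duality of type $F_4$.

Every isogeny has an opposite one, so the inequalities can be used in both directions.

\begin{Thm}\label{ThmDiagram}
Let $B$ and $B'$ have the same diagram, that is, the same signs of entries and the same products $b_{ij}b_{ji}$. Then there is an isogeny $E$ from $B$ to $B'$, and for any such $E$:
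\begin{itemize}
\item[(i)] $E$ maps the support of the scattering diagram of $B'$ onto that of $B$;
\item[(ii)] $E$ maps the convex hull of the exponents of $\vartheta^{B'}_{g,Q}$ onto that of $\vartheta^B_{Eg,EQ}$;
\item[(iii)] $\vartheta^{B'}_{g,Q}$ is a Laurent polynomial if and only if $\vartheta^B_{Eg,EQ}$ is.
\end{itemize}
\end{Thm}

Finally, we obtain a weak form of quantum positivity with no condition on $B$. We do not prove the conjecture itself.

\begin{Thm}\label{ThmQuantum}
Let $\prod_jX_{j;t}^{k_j}$ be a cluster monomial in a quantum cluster algebra with compatibility condition $\widetilde B^T\Lambda=(D\ \,0)$, and let $\ell\ge1$ divide every $d_jk_j$. Then each of its Laurent coefficients, in any seed, is a power of $q^{1/2}$ times an element of
$$\N[q]+(q^\ell-1)\Z[q^{\pm1}].$$
\end{Thm}

The main point of the proof is that the negative coefficients created by quantum scattering can be removed by \emph{inner} automorphisms of the quantum torus. At a root of unity the dual cluster algebra lies in the center, and inner automorphisms act trivially there. We thus obtain one polynomial with nonnegative coefficients whose values give both sides of \eqref{cineq}.

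The text is arranged as follows. Section \ref{sec:prelim} recalls scattering diagrams, theta functions and the quantum dilogarithm. Section \ref{sec:inner} introduces positivity up to inner automorphisms, and Section \ref{sec:rank2} shows that it is preserved in rank 2. Section \ref{sec:frob} describes the specialization at roots of unity. The positive polynomials are constructed in Section \ref{sec:lift}, and Theorems \ref{ThmF}--\ref{ThmDiagram} are deduced in Section \ref{sec:ineq}. Theorem \ref{ThmQuantum} is proved in Section \ref{sec:quantum}.

\section{Preliminaries}\label{sec:prelim}
We write $\N=\{0,1,2,\dots\}$ and $N^+=\N^n\setminus\{0\}$, and denote the unit vectors by $\epsilon_i$. Put
$$\pa{\gamma}{\theta}=\sum_id_i\gamma_i\theta_i,\qquad \omega(\alpha,\beta)=\pa{\alpha}{B\beta}.$$
The form $\omega$ is skew-symmetric. The \emph{order} $|\gamma|$ is a fixed additive function $\Z^n\to\Z$ with all $|\epsilon_i|>0$. It may be taken to be $\sum_i\gamma_i$, except in the proof of Proposition \ref{sort}.

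\subsection{Scattering diagrams}
Let $\cO=\C[x_1^{\pm1},\dots,x_n^{\pm1}][[y_1,\dots,y_n]]$. Our $y_i$ is the variable $\hat y_i$ of \cite{FZ} for principal coefficients. A monomial $z=x^gy^\beta$ has \emph{weight} $\beta$, order $|\beta|$ and \emph{exponent}
$$m(z)=g+B\beta.$$

A \emph{wall} consists of a primitive normal vector $\gamma\in N^+$, a closed rational polyhedral cone spanning $\gamma^\perp\subset\R^n$, and a function $f\in1+y^\gamma\Z[[y^\gamma]]$. It defines the automorphism
$$z\longmapsto z\,f^{\pa{\gamma}{m(z)}/\gcd(d_1\gamma_1,\dots,d_n\gamma_n)}$$
of $\cO$. We apply it when a path crosses the wall from the side $\pa{\gamma}{\cdot}>0$, and we apply its inverse for the opposite crossing. Later crossings are composed on the left. Two automorphisms \emph{agree to order $r$} if, for each monomial $z$, their values on $z$ differ by $z$ times terms of order greater than $r$.

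\begin{Thm}\cite[Theorems 1.12 and 1.13]{GHKK}
There is a set of walls, called the scattering diagram of $B$, whose functions have nonnegative coefficients and such that:
\begin{itemize}
\item[(S1)] for each $r$, all but finitely many walls are trivial to order $r$;
\item[(S2)] the composite along any generic loop is the identity to all orders;
\item[(S3)] it consists of the hyperplanes $\epsilon_i^\perp$ with functions $1+y_i$, and of walls whose cone does not contain $B\gamma$, where $\gamma$ is the normal of the wall.
\end{itemize}
\end{Thm}

For $\theta\in\R^n$ let $L_\theta=\{\beta\in\Z^n:\pa{\beta}{\theta}=0\}$. We call $\theta$ \emph{generic} if $L_\theta=0$. We call it a \emph{wall point} with normal $\gamma\in N^+$ if $L_\theta=\Z\gamma$. For a wall point $\theta$, let $\phi^B_\theta$ be the composite of the automorphisms of all walls through $\theta$. It depends only on $B$ and $\theta$. The \emph{support} of the diagram is the closure of the set of wall points with $\phi^B_\theta\neq\mathrm{id}$.

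\subsection{Theta functions}\label{sec:theta}
Fix $g\in\Z^n$ and a generic point $Q$. For a sequence $(\beta_1,\dots,\beta_k)$ in $N^+$, possibly empty, put $m_j=g+B(\beta_1+\dots+\beta_j)$. Note that $\pa{\beta_j}{m_j}=\pa{\beta_j}{m_{j-1}}$.

\begin{Def}
The sequence is a \emph{broken line} for $(g,Q)$ if $\pa{\beta_j}{m_j}\ne0$ for all $j$, and there are points $\theta_1,\dots,\theta_k$ and $\theta_{k+1}=Q$ with
$$\theta_j\in\beta_j^\perp\cap(\theta_{j+1}+\R_{>0}m_j).$$
We denote the sign of $\pa{\beta_j}{m_j}$ by $s_j$.
\end{Def}

The points $\theta_j$ are unique, and they are wall points. Indeed, if $L_{\theta_j}$ had rank at least 2, it would contain some $\beta\neq0$ with $\pa{\beta}{m_j}=0$, and then $\beta\in L_{\theta_{j+1}}$. This is impossible for $j=k$. For $j<k$, descending induction shows that $\beta$ is proportional to $\beta_{j+1}$, which contradicts $\pa{\beta_{j+1}}{m_j}\neq0$.

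Given a broken line, put $z_0=x^g$, and let $z_j$ be the term of weight $\beta_1+\dots+\beta_j$ in $(\phi^B_{\theta_j})^{s_j}(z_{j-1})$. The \emph{theta function} is the sum of the last terms $z_k$ over all broken lines:
\begin{equation}\label{theta}
\vartheta^B_{g,Q}=\sum z_k=x^g\sum_{\gamma\in\N^n}c^B(g,Q;\gamma)\,y^\gamma,\qquad c^B(g,Q;\gamma)\in\N.
\end{equation}

\begin{Thm}\cite[Theorem 4.9, Section 5 and Proposition 6.4]{GHKK}\label{GHKK}
\begin{itemize}
\item[(a)] If $Q\in\R^n_{>0}$ and $g$ is the $g$-vector of a cluster monomial with $F$-polynomial $F$, then $\vartheta^B_{g,Q}=x^gF(y)$.
\item[(b)] We have
$$\vartheta^B_{g,Q}\,\vartheta^B_{h,Q}=\sum_{\gamma\in\N^n}a^B(g,h;\gamma)\,x^{-B\gamma}y^\gamma\,\vartheta^B_{g+h+B\gamma,Q},$$
where, for any generic $Q'$ close enough to $g+h+B\gamma$,
\begin{equation}\label{structure}
a^B(g,h;\gamma)=\sum_{\alpha+\beta=\gamma}c^B(g,Q';\alpha)\,c^B(h,Q';\beta).
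\end{equation}
\end{itemize}
\end{Thm}

\subsection{Definition of the quantum torus}
To reach all isogenies we allow torsion in the quantum parameters. Let $A=q^\Z\times T$, where $T$ is a finite abelian group, and put $\deg(q^k\tau)=k$ for $\tau\in T$. Let
$$R=\Z[A]\ \subset\ K=\Z[T]((q)).$$

\begin{Def}
A \emph{system of parameters} for $B$ is a family $q_1,\dots,q_n\in A$ with
\begin{equation}\label{param}
\deg q_i=d_i,\qquad q_i^{b_{ij}}=q_j^{-b_{ji}}.
\end{equation}
The quantum torus $\T_R$ is the ring of series $\sum_{\gamma\in\N^n}f_\gamma y^\gamma$, where $f_\gamma$ is a Laurent polynomial in $x_1,\dots,x_n$ over $R$ and $y^\gamma=y_1^{\gamma_1}\cdots y_n^{\gamma_n}$, with the relations
$$x_ix_j=x_jx_i,\qquad y_ix_j=q_i^{\delta_{ij}}x_jy_i,\qquad y_iy_j=q_i^{b_{ij}}y_jy_i.$$
The ring $\T_K$ is defined in the same way over $K$.
\end{Def}

The usual choice is $T=1$ and $q_i=q^{d_i}$. Put $[\gamma,m]=\prod_iq_i^{\gamma_im_i}$, an element of degree $\pa{\gamma}{m}$. For every monomial $z$ we have
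\begin{equation}\label{comm}
y^\gamma z=[\gamma,m(z)]\,z\,y^\gamma.
\end{equation}
By \eqref{param} we have $[\gamma,B\gamma]=1$, so $y^\alpha$ and $y^\beta$ commute if $\alpha$ and $\beta$ are proportional.

\subsection{Quantum dilogarithm}
For $c\in A$ of positive degree, put
$$\Psi_c(w)=\prod_{k\ge0}(1+c^kw)^{-1}\in K[[w]].$$

\begin{Lem}[Pentagon identity]\cite{FK}\label{pentagon}
If $ww'=c\,w'w$, then
$$\Psi_c(w)\Psi_c(w')=\Psi_c(w')\Psi_c(w'w)\Psi_c(w).$$
\end{Lem}

\section{Positivity up to inner automorphisms}\label{sec:inner}
Let $\cH$ be the group of series $1+\sum_{\gamma\in N^+}f_\gamma y^\gamma$ with $f_\gamma\in K$. Define
$$\cG=\{h\in\cH:\ h\T_Rh^{-1}=\T_R\},\qquad \cI=\cH\cap\T_R.$$
Then $\cI$ is a normal subgroup of $\cG$, and it acts on $\T_R$ by inner automorphisms.

For $\gamma\in N^+$ let $A_\gamma=\{[\gamma,m]:m\in\Z^n\}$. This subgroup contains an element of nonzero degree, so it has finite index in $A$.

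\begin{Def}
An \emph{elementary factor} of weight $\gamma\in N^+$ is an element
$$\Psi(w)=\prod_{\kappa\in A_\gamma,\ \deg\kappa\ge0}(1+\kappa w)^{-1}\in\cH,\qquad w\in Ay^\gamma.$$
\end{Def}

For example, $\Psi(y_i)=\Psi_{q_i}(y_i)$.

\begin{Lem}\label{conj}
Let $w\in Ay^\gamma$, let $z$ be a monomial, and put $k=\pa{\gamma}{m(z)}$. With $\kappa$ running over $A_\gamma$, we have
\begin{align*}
\Psi(w)\,z\,\Psi(w)^{-1}&=z\prod_{0\le\deg\kappa<k}(1+\kappa w)&&\text{if }k\ge0,\\
\Psi(w)^{-1}z\,\Psi(w)&=z\prod_{k\le\deg\kappa<0}(1+\kappa w)&&\text{if }k\le0.
\end{align*}
In particular $\Psi(w)\in\cG$.
\end{Lem}
\begin{proof}
Let $\lambda=[\gamma,m(z)]\in A_\gamma$. By \eqref{comm} we have $\Psi(w)z=z\Psi(\lambda w)$, and $\Psi(\lambda w)$ is the product of the $(1+\kappa w)^{-1}$ with $\deg\kappa\ge k$. This gives both formulas. The products are finite, so they and their inverses lie in $\cI$.
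\end{proof}

The next lemma is a converse up to $\cI$. It is related to the factorization of admissible series in \cite{KS1}.

\begin{Lem}\label{fusion}
Let $h=h_{\gamma_1}\cdots h_{\gamma_k}$, where the $\gamma_i\in N^+$ are distinct and of order at most $r$, and
$$h_\gamma=\prod_{\kappa\in A}(1+\kappa y^\gamma)^{-\mu_\gamma(\kappa)}.$$
Here $\mu_\gamma:A\to\N$ vanishes in sufficiently negative degrees. Suppose that $h$ agrees with an element of $\cG$ modulo terms of order greater than $r$. Then each $h_\gamma$ is an element of $\cI$ times a finite product of elementary factors of weight $\gamma$.
\end{Lem}
\begin{proof}
Let $s\le r$, and assume the claim for all weights of order less than $s$. Deleting from $h$ the factors of order at least $s$ then leaves an element $h'\in\cG$. Hence $hh'^{-1}$ agrees, modulo terms of order greater than $r$, with an element $u\in\cG$. It has the form
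$$u=1-\sum_{|\gamma|=s}f_\gamma y^\gamma+\cdots,\qquad f_\gamma=\sum_\kappa\mu_\gamma(\kappa)\kappa,$$
where the dots stand for terms of higher order. For all $m\in\Z^n$, the element
$$x^{-m}ux^mu^{-1}=1-\sum_{|\gamma|=s}([\gamma,m]-1)f_\gamma y^\gamma+\cdots$$
lies in $\T_R$. So $(\lambda-1)f_\gamma$ is a finite sum for every $\lambda\in A_\gamma$. In other words, $\mu_\gamma(\lambda\kappa)=\mu_\gamma(\kappa)$ for all but finitely many $\kappa$.

The group $A_\gamma$ is generated by the finite group $A_\gamma\cap T$ and one element of positive degree. Therefore, on each of the finitely many cosets $\kappa A_\gamma$, the function $\mu_\gamma$ takes a single value $\bar\mu(\kappa)\ge0$ in all large degrees. Thus $h_\gamma$ differs from $\prod_\kappa\Psi(\kappa y^\gamma)^{\bar\mu(\kappa)}$, taken over coset representatives, by finitely many factors $(1+\kappa'y^\gamma)^{\pm1}$. These factors lie in $\cI$.
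\end{proof}

\section{Products in rank 2}\label{sec:rank2}
We begin with the example which shows why $\cI$ is needed.

\begin{Ex}
Let $b_{12}=3$, $b_{21}=-2$, $q_1=q^2$ and $q_2=q^3$, so that $y_1y_2=q^6y_2y_1$. We have
$$\Psi(y_1)=\prod_{i=0}^2\Psi_{q^6}(q^{2i}y_1),\qquad \Psi(y_2)=\prod_{j=0}^1\Psi_{q^6}(q^{3j}y_2).$$
Put $w=y_2y_1$. By Lemma \ref{pentagon}, moving $\Psi(y_1)$ past $\Psi(y_2)$ creates in weight $(1,1)$ the factor
$$\prod_{k\in\{0,2,3,4,\dots\}}(1+q^kw)^{-1}=(1+qw)\,\Psi(w).$$
If $wz=qzw$, conjugation by this factor sends $z$ to $z(1+(1-q+q^2)w+\cdots)$. This is the coefficient with a negative term found in \cite{LLRZ}. Conjugation by $\Psi(w)$ alone sends $z$ to $z(1+w)$.
\end{Ex}

Fix $r$. For $h,h'\in\cG$, write $h\sim h'$ if $h$ agrees with an element of $h'\cI$ modulo terms of order greater than $r$. Since $\cI$ is normal in $\cG$, this relation is compatible with products.

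Let $L\subset\Z^n$ be a sublattice of rank 2 with $\omega|_L\ne0$. The set $L\cap N^+$ lies in a strictly convex plane cone, so the sign of $\omega$ orders its rays totally. We call a product of factors with weights $\gamma_1,\dots,\gamma_k\in L\cap N^+$ \emph{sorted} if $\omega(\gamma_i,\gamma_j)\le0$ for all $i<j$.

\begin{Prop}\label{sort}
\mbox{}
\begin{itemize}
\item[(a)] Let $w\in Ay^\alpha$ and $w'\in Ay^\beta$, where $\alpha,\beta\in N^+$ and $\omega(\alpha,\beta)>0$. Then
$$\Psi(w)\Psi(w')\sim\Psi(w')\,C\,\Psi(w),$$
where $C$ is a finite product of elementary factors with weights $i\alpha+j\beta$, $i,j\ge1$.
\item[(b)] Every finite product of elementary factors with weights in $L\cap N^+$ is equivalent under $\sim$ to a sorted one.
\end{itemize}
\end{Prop}

The proof follows the ordering algorithm of \cite{Na1} and the change of lattice of \cite[Appendix C]{GHKK}. The splitting of quantum dilogarithms that we need is used in \cite{Na2,Ta2}. The new step is the application of Lemma \ref{fusion}.

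\begin{proof}
We first describe how (a) is used to sort a product. Discard all factors of order greater than $r$. If the product is not sorted, some adjacent pair has $\omega>0$. We apply (a) to this pair and repeat.

Let $I_s$ be the number of pairs $i<j$ with $\omega(\gamma_i,\gamma_j)>0$ and $|\gamma_i|+|\gamma_j|=s$. A move on a pair of total order $s$ creates only factors of order at least $s$. Hence it lowers $I_s$ by one and does not change $I_{s'}$ for $s'<s$. So $(I_1,\dots,I_{2r})$ decreases lexicographically, and the procedure stops. Thus (a) implies (b).

We prove (a) by descending induction on $s=|\alpha|+|\beta|$, simultaneously for all exchange matrices, systems of parameters and order functions. If $s>r$, the two factors commute modulo terms of order greater than $r$, and we take $C=1$.

Let $s\le r$ and put $c=[\alpha,B\beta]$. Then $\deg c>0$, $c\in A_\alpha\cap A_\beta$ and $ww'=c\,w'w$. We have the finite factorizations
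\begin{equation}\label{split}
\Psi(w)=\prod_{\substack{\kappa\in A_\alpha\\0\le\deg\kappa<\deg c}}\Psi_c(\kappa w),\qquad
\Psi(w')=\prod_{\substack{\kappa'\in A_\beta\\0\le\deg\kappa'<\deg c}}\Psi_c(\kappa'w').
\end{equation}
Consider the auxiliary quantum torus of rank 2 with
$$b_{12}=-b_{21}=1,\qquad q_1=q_2=c,\qquad |\epsilon_1|=|\alpha|,\qquad|\epsilon_2|=|\beta|.$$
Its elementary factors of weights $\epsilon_1$, $\epsilon_2$ and $\epsilon_1+\epsilon_2$ are given by the function $\Psi_c$. In this torus we sort the product
$$\prod_\kappa\Psi_c(\kappa y_1)\prod_{\kappa'}\Psi_c(\kappa'y_2).$$
A move on a pair of weights $(\epsilon_1,\epsilon_2)$ is provided by Lemma \ref{pentagon}. Any other pair with $\omega>0$ has total order greater than $s$, so its move is provided by the induction hypothesis. At the end, the original factors of weight $\epsilon_2$ stand on the left and those of weight $\epsilon_1$ on the right. The factors between them have weights $(i,j)$ with $i,j\ge1$.

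Now substitute $y_1\mapsto w$ and $y_2\mapsto w'$. This preserves orders and maps the auxiliary group $\cI$ into our group $\cI$. By \eqref{split} we obtain, modulo terms of order greater than $r$,
$$\Psi(w)\Psi(w')=\Psi(w')\,C_0\,\Psi(w)\,u,\qquad u\in\cI.$$
Here $C_0$ is a sorted product, and factors on the same ray commute. So $C_0$ has the form required in Lemma \ref{fusion}, with weights $i\alpha+j\beta$, $i,j\ge1$. All the other terms in the identity belong to $\cG$. Hence Lemma \ref{fusion} applies to $C_0$ and gives (a).
\end{proof}

\section{Frobenius relations}\label{sec:frob}
Let $\chi:A\to\C^\times$ be a character of finite order, and let $\T_\chi$ be the quantum torus over $\C$ with parameters $\chi(q_i)$. Let $e_i$ be the order of $\chi(q_i)$, and put
$$E_\chi=\diag(e_i),\qquad B^\chi=E_\chi^{-1}BE_\chi.$$
By \eqref{param} we have $\chi(q_i)^{b_{ij}e_j}=1$. So $e_i$ divides $b_{ij}e_j$, and $E_\chi$ is an isogeny.

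By \eqref{comm}, the center $Z_\chi$ of $\T_\chi$ consists of the series in the monomials $x^gy^\gamma$ with $g,\gamma\in E_\chi\Z^n$. Hence there is an isomorphism
\begin{equation}\label{Fr}
\Fr_\chi:\cO\longrightarrow Z_\chi,\qquad x_i\longmapsto x_i^{e_i},\qquad y_i\longmapsto-(-y_i)^{e_i}.
\end{equation}
It sends $x^gy^\gamma$ to $\pm x^{E_\chi g}y^{E_\chi\gamma}$. This is a form of the quantum Frobenius map of \cite{FG}, whose action on theta functions was studied in \cite{Ma}.

Conjugation by $h\in\cG$ induces an automorphism of $\T_\chi$. We denote its restriction to $Z_\chi$ by $h^\chi$. Elements of $\cI$ act trivially on the center, so
\begin{equation}\label{simchi}
h\sim h'\quad\Longrightarrow\quad h^\chi\text{ and }h'^\chi\text{ agree to order }r.
\end{equation}

We transport the scattering diagram of $B^\chi$ by $E_\chi$ and $\Fr_\chi$, and put
$$\phi^\chi_\theta=\Fr_\chi\circ\phi^{B^\chi}_{E_\chi^{-1}\theta}\circ\Fr_\chi^{-1}.$$
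The pairing for $B^\chi$, with symmetrizer $DE_\chi^2$, is $\pa{E_\chi\gamma}{E_\chi\theta}$. Also $E_\chi B^\chi\gamma=BE_\chi\gamma$. Hence the transported walls satisfy (S1)--(S3), with the normals and the vectors $B\gamma$ now taken for $B$ itself, and with $1+\Fr_\chi(y_i)$ in place of $1+y_i$.

\begin{Lem}\label{initial}
The automorphism $\Psi(y_i)^\chi$ is that of the transported wall $\epsilon_i^\perp$.
\end{Lem}
\begin{proof}
For a central monomial $z$ we have $m(z)_i=e_ik$ with $k\in\Z$, and the wall multiplies $z$ by $(1+\Fr_\chi(y_i))^k$. By Lemma \ref{conj}, so does $\Psi(y_i)^\chi$, because
$$\prod_{j=0}^{e_i-1}(1+\chi(q_i)^jy_i)=1-(-y_i)^{e_i}.\qedhere$$
\end{proof}

We say that a continuous automorphism of $Z_\chi$ is \emph{supported on a ray} $\rho$ of $N^+$ if it multiplies each monomial by a series $1+\sum_{\beta\in\rho}\lambda_\beta y^\beta$ with $\lambda_\beta\in\C$. Such automorphisms form a group. It contains $\phi^\chi_\theta$ if the normal of $\theta$ lies on $\rho$, and it contains $\Psi(w)^\chi$ if the weight of $w$ lies on $\rho$. An automorphism of this kind which is trivial to order $r-1$ commutes, to order $r$, with those supported on any ray.

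\begin{Lem}\label{unique}
Let $\rho_1,\dots,\rho_k$ be distinct rays, and let $\phi_i$ and $\phi_i'$ be supported on $\rho_i$. If $\phi_1\cdots\phi_k$ and $\phi'_1\cdots\phi'_k$ agree to order $r$, then so do $\phi_i$ and $\phi_i'$ for each $i$.
\end{Lem}
\begin{proof}
Let $s\le r$, and suppose that the $\delta_i=\phi_i^{-1}\phi_i'$ are trivial to order $s-1$. By the preceding remark, $\delta_1\cdots\delta_k$ is trivial to order $s$. Its term of order $s$ is the sum of those of the $\delta_i$, and these have distinct weights. So each $\delta_i$ is trivial to order $s$.
\end{proof}

\section{Construction of positive lifts}\label{sec:lift}
Fix a system of parameters for $B$ and a finite set $\cX$ of characters of $A$ of finite order.

\begin{Def}
Let $\theta$ be a wall point with normal $\gamma$. A \emph{positive lift} at $\theta$ to order $r$ is a finite product $h$ of elementary factors with weights in $\Z_{>0}\gamma$, such that $h^\chi$ and $\phi^\chi_\theta$ agree to order $r$ for every $\chi\in\cX$.
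\end{Def}

\begin{Thm}\label{lift}
Positive lifts exist at every wall point and to every order.
\end{Thm}
\begin{proof}
We use induction on $r$, the case $r=0$ being trivial, and we follow the attractor flow of \cite{KS2}. Let $\theta$ have normal $\gamma$. If $|\gamma|>r$ we take $h=1$, so assume $|\gamma|\le r$.

By (S1) there is a finite arrangement of rational hyperplanes such that, for all $\chi\in\cX$, every transported wall which is nontrivial to order $r$ is a union of its faces. A lift to order $r$ at one wall point is then a lift at all wall points of the same face.

Consider the half-line
$$\theta_t=\theta+tB\gamma\in\gamma^\perp,\qquad t\ge0.$$
It lies in no other rational hyperplane. So $\theta_t$ is a wall point for all but countably many $t$, and it meets the other hyperplanes of the arrangement at finitely many times.

A closed cone that contains $\theta_t$ for all large $t$ contains $B\gamma$. By (S3) and Lemma \ref{initial}, a lift therefore exists for large $t$. It is $\Psi(y_i)$ if $\gamma=\epsilon_i$, and $1$ otherwise. It remains to show that a lift just after a crossing time $t_0$ yields a lift just before $t_0$.

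Let $L=L_{\theta_{t_0}}$, a lattice of rank at least 2. If $\beta\in L$ and $\omega(\beta,\gamma)=0$, then $\beta\in L_\theta=\Z\gamma$. Hence $L$ has rank exactly 2 and $\omega|_L\ne0$.

Let $\rho$ run over the rays of $L\cap N^+$ whose primitive generator $\beta$ has order at most $r$, and let $\rho_0$ be the ray of $\gamma$. Near $\theta_{t_0}$, the subspace $L^\perp$ cuts $\beta^\perp$ into two halves, which lie in the directions $B\beta$ and $-B\beta$. Let $\phi_\rho^{\chi,+}$ and $\phi_\rho^{\chi,-}$ be the automorphisms on these halves.

There are two ways around $L^\perp$ from the region where all these $\beta$ are positive to the region where all are negative. One crosses the halves marked $+$, and the other crosses those marked $-$. Suppose that $\omega(\alpha,\beta)>0$. Then $\alpha$ is still positive on the half of $\beta^\perp$ marked $+$, so the first path crosses $\beta^\perp$ before $\alpha^\perp$. The second path crosses them in the opposite order. Thus (S2) gives, to order $r$,
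\begin{equation}\label{joint}
\prod_{\text{reverse sorted}}\phi_\rho^{\chi,+}=\prod_{\text{sorted}}\phi_\rho^{\chi,-}.
\end{equation}

Choose positive lifts $h_\rho$ on the halves marked $+$. For $\rho_0$ we have one to order $r$ by assumption. For the other rays we have one to order $r-1$ by induction. So $\phi_\rho^{\chi,+}=h_\rho^\chi\delta_\rho^\chi$, where $\delta_\rho^\chi$ is supported on $\rho$ and trivial to order $r-1$, and $\delta^\chi_{\rho_0}$ is trivial to order $r$. By Proposition \ref{sort}(b),
$$\prod_{\text{reverse sorted}}h_\rho\ \sim\ \prod_{\text{sorted}}k_\rho,$$
where $k_\rho$ is a product of elementary factors with weights on $\rho$. Together with \eqref{simchi} and \eqref{joint}, this gives, to order $r$,
$$\prod_{\text{sorted}}\phi_\rho^{\chi,-}=\prod_{\text{sorted}}k_\rho^\chi\delta_\rho^\chi.$$
By Lemma \ref{unique}, $k_{\rho_0}$ is a positive lift to order $r$ just before $t_0$.
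\end{proof}

\begin{Thm}\label{interpolate}
Let $Q$ be generic, let $\gamma\in\N^n$, and let $g\in E_\chi\Z^n$ for all $\chi\in\cX$. Then there is an element $P\in\N[A]$ such that, for every $\chi\in\cX$, the coefficient of $x^gy^\gamma$ in
$$\Fr_\chi\Big(\vartheta^{B^\chi}_{E_\chi^{-1}g,\,E_\chi^{-1}Q}\Big)$$
is equal to $\chi(P)$.
\end{Thm}
\begin{proof}
Choose a positive lift $h_\theta$ to order $|\gamma|$ at each wall point. There are finitely many broken lines for $(g,Q)$ with $\beta_1+\dots+\beta_k=\gamma$. For each of them put $z_0=x^g\in\T_R$, and let $z_j$ be the term of weight $\beta_1+\dots+\beta_j$ in
$$h_{\theta_j}^{s_j}\,z_{j-1}\,h_{\theta_j}^{-s_j}.$$
Since $s_j$ is the sign of $\pa{\beta_j}{m_{j-1}}$, Lemma \ref{conj} shows that every $z_j$ has its coefficient in $\N[A]$. Define $P$ by $\sum z_k=Px^gy^\gamma$, the sum being over these broken lines.

Now apply $\chi\in\cX$. The monomial $z_0$ becomes central. By induction, $\chi(z_j)$ is central and is the term of the given weight in $(\phi^\chi_{\theta_j})^{s_j}(\chi(z_{j-1}))$. In particular $\chi(z_k)=0$ unless all $\beta_j$ lie in $E_\chi\Z^n$. The broken lines with this property are exactly the images under $E_\chi$ of the broken lines of $B^\chi$ for $(E_\chi^{-1}g,E_\chi^{-1}Q)$. Comparing with \eqref{theta} proves the claim.
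\end{proof}

\section{Langlands duality inequalities}\label{sec:ineq}
For the Langlands dual, take $q_i=q^{d_i}$ and let $\chi(q)$ have order $\ell$, a common multiple of the $d_i$. Then $E_\chi=\ell D^{-1}$ and $B^\chi=-B^T$. For other isogenies we use the torsion subgroup $T$.

\begin{Lem}\label{factor}
Every isogeny is a composite of isogenies of the form $E_\chi$.
\end{Lem}
\begin{proof}
We use induction on $\det E$. Let $p$ be a prime dividing some $e_i$, and let $v_p$ be the $p$-adic valuation. Let $S$ be the set of indices where $v_p(e_i)$ is maximal. Let $C\subset S$ be the subset where $v_p(d_i)$ takes its least value $\nu$ on $S$.

We claim that $p$ divides $b_{ij}$ whenever $i\in C$ and $j\notin C$. If $j\notin S$, this holds because $b_{ij}e_j/e_i$ is an integer. If $j\in S\setminus C$, it holds because $d_ib_{ij}=-d_jb_{ji}$.

Let $T$ be generated by an element $\tau$ of order $p$, and put
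$$q_i=q^{d_i}\tau^{d_i/p^\nu}\quad(i\in C),\qquad q_i=q^{d_i}\quad(i\notin C).$$
By the claim, \eqref{param} holds. Let $\chi(q)=1$, and let $\chi(\tau)$ have order $p$. Then $E_\chi$ has the entry $p$ on $C$ and $1$ elsewhere. So $E_\chi^{-1}E$ is an isogeny from $B^\chi$ to $B'$ with smaller determinant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmTheta}]
By Lemma \ref{factor} we may assume that $E=E_\chi$. Apply Theorem \ref{interpolate} to $Eg$, $EQ$ and $E\gamma$, with $\cX=\{\mathbf 1,\chi\}$, where $\mathbf 1$ is the trivial character. Since $P$ has nonnegative coefficients,
$$c^{B'}(g,Q;\gamma)=|\chi(P)|\le\mathbf 1(P)=c^B(Eg,EQ;E\gamma).$$
This is \eqref{cineq}. Now apply it to each term of \eqref{structure} for $B'$. The point $EQ'$ is close to $Eg+Eh+BE\gamma$, and all terms of \eqref{structure} for $B$ are nonnegative. This gives \eqref{aineq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmF}]
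Matrix mutation commutes with conjugation by positive diagonal matrices. So the exchange matrices and the $C$-matrices satisfy $B'_t=E^{-1}B_tE$ and $C'_t=E^{-1}C_tE$. Under mutation at $k$, the $g$-vectors change by \cite[Proposition 6.6]{FZ}
$$g_{k;t'}=-g_{k;t}+\sum_i[b^t_{ik}]_+\,g_{i;t}-\sum_i[c^t_{ik}]_+\,B\epsilon_i,$$
where $[b]_+=\max(b,0)$. By induction $Eg'_{j;t}=e_jg_{j;t}$, which is the $g$-vector of the $e_j$-th power of the cluster variable. Now \eqref{Fineq} follows from \eqref{cineq} and Theorem \ref{GHKK}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmDiagram}]
The matrix $D^{1/2}BD^{-1/2}$ has the entries $\mathrm{sgn}(b_{ij})\sqrt{-b_{ij}b_{ji}}$, so it depends only on the diagram. Hence $B'=E^{-1}BE$ for a positive real diagonal matrix $E$. The ratio $e_j/e_i=b'_{ij}/b_{ij}$ is rational whenever $b_{ij}\neq0$. After rescaling on each connected component, $E$ is an isogeny. If $N$ is a common multiple of the $e_i$, then $E^*=NE^{-1}$ is an isogeny from $B'$ to $B$.

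(i) We claim that $\phi^B_{E\theta}=\mathrm{id}$ implies $\phi^{B'}_\theta=\mathrm{id}$. By Lemma \ref{factor} we may assume $E=E_\chi$. Take a positive lift at $E\theta$ to order $r$, for $\cX=\{\mathbf 1,\chi\}$. By Lemma \ref{conj}, it has no factor of order at most $r$, since such a factor would be visible at the trivial character. So $\phi^\chi_{E\theta}$ is trivial to order $r$, for every $r$. The converse implication follows by applying the claim to $E^*$.

(ii) Let $\Delta^B(g,Q)$ be the convex hull of the $\gamma$ with $c^B(g,Q;\gamma)\neq0$. It does not change when $Q$ is multiplied by a positive number. Theorem \ref{GHKK}(b) gives $\vartheta^{B'}_{Ng,Q}\le(\vartheta^{B'}_{g,Q})^N$, because the structure constants are nonnegative and those with $\gamma=0$ are equal to 1. Using \eqref{cineq} for $E$ and for $E^*$, we get
$$N\Delta^{B'}(g,Q)\ \subset\ E^*\Delta^B(Eg,EQ)\ \subset\ \Delta^{B'}(Ng,Q)\ \subset\ N\Delta^{B'}(g,Q).$$
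Hence $\Delta^B(Eg,EQ)=E\Delta^{B'}(g,Q)$. Since $BE=EB'$, the same relation holds for the exponents $g+B'\gamma$.

(iii) A theta function is a Laurent polynomial exactly when its set $\Delta$ is bounded.
\end{proof}

\section{Quantum cluster variables at roots of unity}\label{sec:quantum}
We use the conventions of \cite{BZ}. A quantum seed $t$ has normalized monomials $M_t(u)$, which satisfy
$$M_t(u)M_t(u')=q^{\Lambda_t(u,u')/2}M_t(u+u').$$
Let $b^k$ be the $k$-th column of $\widetilde B_t$. Mutation at $k$ replaces $X_{k;t}=M_t(\epsilon_k)$ by
\begin{equation}\label{exchange}
X_{k;t'}=M_t(-\epsilon_k+[b^k]_+)+M_t(-\epsilon_k+[-b^k]_+).
\end{equation}
We take the seed in which we expand as the initial seed. By Tran's separation formula \cite{Tr}, the Laurent coefficients of a cluster monomial depend, up to powers of $q^{1/2}$, only on $B$ and $D$. So we may use the principal quantization
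$$\widetilde B=\begin{pmatrix}B\\ I\end{pmatrix},\qquad\Lambda=\begin{pmatrix}0&-D\\ D&-DB\end{pmatrix}.$$

Put $y_{k;t}=q^{d_k/2}M_t(b^k)$. Let $x_i$ and $y_i$ denote $X_{i;t}$ and $y_{i;t}$ at the initial seed. With their inverses they generate the initial torus, and they satisfy the relations of $\T_R$ for $q_i=q^{d_i}$. By \cite{Tr} and the sign coherence proved in \cite{GHKK}, every normalized cluster monomial has the form $x^gF$. Here $F$ is a polynomial in the $y_i$ over $\Z[q^{\pm1/2}]$ with constant term 1, and it becomes the classical $F$-polynomial at $q^{1/2}=1$.

\begin{Lem}\label{parity}
The coefficients of $F$ lie in $\Z[q^{\pm1}]$.
\end{Lem}
\begin{proof}
Let $\sigma$ be the automorphism which fixes all $x_i$ and $y_i$ and sends $q^{1/2}$ to $-q^{1/2}$. Under mutation at $k$, the element $y_{k;t}$ becomes $q^{d_k}y_{k;t}^{-1}$, and every other $y_{j;t}$ is multiplied by factors $(1+q^sy_{k;t}^{\pm1})^{\pm1}$ with $s\in\Z$ \cite{FG,Tr}. Hence $\sigma$ fixes all $y_{j;t}$.

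We can write \eqref{exchange} as
$$X_{k;t'}=M_t(-\epsilon_k+[-b^k]_+)\,(1+q^{-d_k}y_{k;t}).$$
By induction, $\sigma$ multiplies each $M_t(u)$ by a sign. For a cluster monomial $x^gF$ the sign is $+$, because $F$ has constant term 1.
\end{proof}

We next raise each cluster variable to a power depending on its symmetrizer. For quantum groups, such powers produce the Langlands dual at roots of unity \cite{Lu} and for real exponents \cite{Ip}. For cluster algebras at roots of unity of odd order prime to the $d_i$, see \cite{FG,NTY}.

\begin{Prop}\label{qFrob}
Let $\chi$ be the character of $q^\Z$ sending $q$ to a root of unity $\zeta$ of order $e$, and let $k\in\N^n$. Let $X'\in\cO$ be the classical cluster monomial of $B^\chi$ with exponents $k$ in the seed $t$. Then
$$M_t(E_\chi k)\big|_{q=\zeta}=\Fr_\chi(X').$$
\end{Prop}
\begin{proof}
Write $E=E_\chi$ and $\widetilde E=E\oplus E$, and choose $\xi$ with $\xi^2=\zeta$. Since $e$ divides each $d_ie_i$, the pair
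$$\widetilde B'=\widetilde E^{-1}\widetilde BE,\qquad\Lambda'=\widetilde E\Lambda\widetilde E/e$$
is the principal quantization of $B^\chi$ with symmetrizer $DE^2/e$. The same two relations hold in every seed. We mark the objects of this second quantum cluster algebra by primes.

Specialize $q^{1/2}$ to $\xi$ in the first algebra, and to $\xi^e=\pm1$ in the second. Then $M'(u)\mapsto M(\widetilde Eu)$ defines an embedding $\iota$ of the initial tori. The specialized tori are Ore domains, and the cluster variables remain nonzero in them.

We claim that $\iota(X'_{j;t})=X_{j;t}^{e_j}$ for all $j$ and $t$. Suppose this holds in the seed $t$, so that $\iota(M'_t(u))=M_t(\widetilde Eu)$. Mutate at $j$, and write \eqref{exchange} as $X_{j;t'}=U+V$. Then $UV=\zeta^{-d_j}VU$, and $\zeta^{d_j}$ has order $e_j$. By the $q$-binomial theorem,
$$(U+V)^{e_j}=U^{e_j}+V^{e_j}.$$
Since $e_jb^j=\widetilde Eb'^j$, the right side is $\iota(X'_{j;t'})$. This proves the claim, and so $M_t(Ek)=\iota(M'_t(k))$.

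By Lemma \ref{parity} for the second algebra, the expression of $M'_t(k)$ in the $x_i'$ and $y_i'$ is the same at $q^{1/2}=-1$ as at $q^{1/2}=1$. It is therefore the classical expression $X'$. Finally, put $\eta=\xi^{d_ie_i}=\pm1$. Then
$$\iota(x_i')=x_i^{e_i},\qquad \iota(y_i')=\eta^{e_i-1}y_i^{e_i}.$$
If $e_i$ is even, then $\eta=(\zeta^{d_i})^{e_i/2}=-1$. So in all cases $\iota(y_i')=-(-y_i)^{e_i}$, which agrees with \eqref{Fr}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmQuantum}]
By Lemma \ref{parity} we can write $M_t(k)=x^g\sum_\gamma C_\gamma(q)y^\gamma$ with $C_\gamma\in\Z[q^{\pm1}]$. The $C_\gamma$ are the Laurent coefficients up to powers of $q^{1/2}$.

Let $\cX$ be the set of characters of $q^\Z$ with $\chi(q)^\ell=1$. Since $\ell$ divides every $d_jk_j$, we have $k\in E_\chi\N^n$ for all $\chi\in\cX$. Take a generic $Q\in\R^n_{>0}$. By Proposition \ref{qFrob} and Theorem \ref{GHKK}(a), we have $g\in E_\chi\Z^n$ and
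$$M_t(k)\big|_{q=\chi(q)}=\Fr_\chi\Big(\vartheta^{B^\chi}_{E_\chi^{-1}g,\,E_\chi^{-1}Q}\Big).$$
Theorem \ref{interpolate} now provides $P\in\N[q^{\pm1}]$ with $P(\zeta)=C_\gamma(\zeta)$ for every $\ell$-th root of unity $\zeta$. Hence $q^\ell-1$ divides $C_\gamma-P$. Reducing the exponents of $P$ modulo $\ell$ completes the proof.
\end{proof}

\end{document}
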